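\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\bV}{\mathbf V}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Fourier transform and stable distributions]{Fourier transform and stable distributions on representations of reductive groups}
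\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Polishchuk proved that the Fourier transform preserves stability, up to a sign, on representations of a simple group with connected reductive generic stabilizer. We extend their theorem to all semisimple groups, over every local field of characteristic zero. Over the real numbers the proof is local, and it allows reductive groups and disconnected stabilizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of J.-L. Waldspurger (\cite{Wal97,Wal00}) says that the Fourier transform on a $p$-adic reductive Lie algebra takes stable distributions to stable distributions. D. Kazhdan and A. Polishchuk (\cite{KP}) discovered that this is not special to the adjoint representation. It persists, up to an explicit sign, for representations whose generic stabilizer is connected and reductive, provided that the group is simple. Both proofs are global. Simplicity excludes tensor products, quiver representations and most tangent spaces of symmetric spaces. Outside the simple case we know only of results for particular spaces, such as that of C. Zhang (\cite{Zha}) for the $p$-adic Guo--Jacquet spaces.

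Recently C. Chen and Z. Luo (\cite{CL}) gave a local treatment of real Lie algebras, endoscopy included. They compute on the elliptic set by Rossmann's formula (\cite{Ros}), which turns the comparison into a comparison of signs. They then extend the identity by a uniqueness theorem of Harish-Chandra for invariant eigendistributions.

In this paper we remove the simplicity hypothesis from the theorem of Kazhdan and Polishchuk. Over $\R$ we follow the plan of Chen and Luo. Neither of the two theorems they rely on is available for a general representation, so we prove a substitute for each.

\subsubsection*{Notation and conventions}

Let $E$ be a local field of characteristic zero with absolute Galois group $\Gamma$. Fix a nontrivial character $\psi$ of $E$, with $\psi(t)=e^{it}$ if $E=\R$. Let $G$ be a connected reductive group over $E$ and $V$ a representation of $G$ over $E$. We identify varieties with their geometric points. We assume throughout that
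\begin{equation}\label{eq:hyp}
G\text{ acts on }V\text{ with determinant }1\text{, and the generic orbits are closed.}
\end{equation}
If $G$ is semisimple, this holds if and only if the generic stabilizer is reductive (\cite{Pop}). It also holds for every orthogonal representation (\cite{Lun72}), hence for the tangent space of every reductive symmetric space. Geometrically, the dual $V^*$ is the twist of $V$ by a Chevalley involution. So it satisfies \eqref{eq:hyp} too, with an isomorphic generic stabilizer.

Let $\pi:V\to A=V/\!/G$ be the quotient map, and let $V^\pr$ be the preimage of the principal stratum of $A$. By Luna's slice theorem (\cite{Lun73}), this stratum is smooth and open, $\pi$ is smooth on $V^\pr$, and each fibre $X\subset V^\pr$ is one closed orbit. The stabilizers $G_x$ for $x\in V^\pr$ are reductive and conjugate, and
\begin{equation}\label{eq:slice}
G_x\text{ acts trivially on }V/\g x.
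\end{equation}
Fix an $E$-rational volume form $dx$ on $V$. If $\pi(X)\in A(E)$, we divide $dx$ by a rational volume element of $A$ at $\pi(X)$ to get an invariant volume form $\omega$ on $X$. We use the same notation for $V^*$, with quotient $A^*$.

A cocycle $\alpha\in Z^1(\Gamma,G)$ defines twisted forms $G_\alpha$, $V_\alpha$, $V_\alpha^*$, $X_\alpha$, on which $dx$ and $\omega$ are still rational. Put
\[
\cS(\bV)=\bigoplus_\alpha\cS(V_\alpha(E)),\qquad
\wh f_\alpha(y)=\int_{V_\alpha(E)}f_\alpha(x)\psi(\la x,y\ra)\,|dx|,
\]
where $\cS$ denotes Schwartz--Bruhat functions and $\alpha$ runs over representatives of the finite set $H^1(E,G)$.

\subsubsection*{Stable orbital integrals}

A \emph{twisted point} is a pair $(\alpha,x)$ with $x\in V_\alpha^\pr(E)$. For $g\in G$ it is \emph{isomorphic} to $(g\alpha_\tau\tau(g)^{-1},gx)$. Each isomorphism class corresponds to one rational orbit in one of the chosen forms. We write $J(\alpha,x;f)$ for the integral of $f\in\cS(\bV)$ over that orbit against $|\omega|$.

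\begin{defin}
Two twisted points are \emph{stably conjugate} if they are isomorphic to points $(\alpha,x)$ and $(\beta,x)$ with $\beta_\tau\alpha_\tau^{-1}\in G_x^0$ for all $\tau\in\Gamma$. Put
\[
e(\alpha,x)=e(G_\alpha)\,e(G^0_{\alpha,x})\in\{\pm1\},
\]
where $e(\cdot)$ is the Kottwitz sign $($\cite{Kot83}$)$. For a stable class $\oo$ and $s\in\{0,1\}$, put
\[
J^s(\oo,f)=\sum_{(\alpha,x)\in\oo/\simeq}e(\alpha,x)^s\,J(\alpha,x;f).
\]
Let $\cK^s(V)$ be the space of $f\in\cS(\bV)$ with $J^s(\oo,f)=0$ for all $\oo$.
\end{defin}

If the stabilizers are connected, a stable class consists of all twisted points over one point of $A$. In that case $J^0$ is integration over the fibres of $\pi$.

\subsubsection*{The Fourier transform preserves stability}

\begin{thm}\label{thm:real}
Let $E=\R$, and let $(G,V)$ be any pair satisfying \eqref{eq:hyp}. For $s\in\{0,1\}$, the Fourier transform maps $\cK^s(V)$ onto $\cK^{1-s}(V^*)$.
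\end{thm}

The case $E=\C$ follows by restriction of scalars.

\begin{thm}\label{thm:padic}
The same conclusion holds if $E$ is $p$-adic, $G$ is semisimple, and the generic stabilizer is connected and reductive.
\end{thm}

Call a tempered distribution on $V(E)$ \emph{stable} if it lies in the weak closure of the span of the $J^0(\oo,\cdot)$. The Hahn--Banach theorem gives the first part of the following corollary. The second part is the theorem applied to $f-f'$.

\begin{cor}
Assume the hypotheses of either theorem.
\begin{enumerate}
\item The Fourier transform of a stable distribution on $V(E)$ lies in the weak closure of the span of the signed integrals $J^1(\oo^*,\cdot)$ on $V^*(E)$.
\item If $f\in\cS(V_\alpha(E))$ and $f'\in\cS(V_\beta(E))$ satisfy $J^0(\oo,f)=J^0(\oo,f')$ for all $\oo$, then $J^1(\oo^*,\wh f\,)=J^1(\oo^*,\wh{f'})$ for all $\oo^*$.
\end{enumerate}
\end{cor}

For $V=\g$ over $\R$, this recovers the statements of \cite{CL} on stability and on inner forms. We do not treat other endoscopic groups or the existence of transfers. Over $p$-adic fields we do not treat central tori in $G$ or disconnected stabilizers.

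The proof of Theorem \ref{thm:real} has three steps.
\begin{itemize}
\item The stable conjugates of a real point $y\in V^*$ are its twists by elements of order at most two in a compact torus $T\subset G_y$.
\item For generic $y$, the Fourier transform of an orbit $X$ at $y$ is a sum over the components of $X^T(\R)$. Twisting does not change these components, and it changes their contributions by a single sign.
\item A uniqueness theorem, proved with invariant differential operators, shows that the non-generic $y$ contribute nothing further.
\end{itemize}
The second step replaces Rossmann's formula. The idea of viewing that formula as a localization formula is due to Berline and Vergne (\cite{BV}), and the Gaussian factor we use comes from Bismut's proof of localization (see \cite[Ch.~7]{BGV}). The commutator argument in the third step is familiar from the study of the Harish-Chandra homomorphism (\cite{LS}).

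Theorem \ref{thm:padic} is proved independently, by the global strategy of \cite{Wal97,KP}: Poisson summation, Kottwitz's pre-stabilization, and stationary phase at auxiliary places. Lemmas \ref{lem:good}, \ref{lem:Q} and \ref{lem:conv}, together with the choice of places in Subsection \ref{ss:end}, make that strategy work for every semisimple group.

\subsubsection*{Organization}

Section \ref{sec:orbits} collects some facts on principal orbits. Section \ref{sec:real} proves Theorem \ref{thm:real}, with the fixed point formula in Subsection \ref{ss:fixed} and the uniqueness theorem in Subsection \ref{ss:unique}. Section \ref{sec:padic} proves Theorem \ref{thm:padic}.

\section{Principal orbits}\label{sec:orbits}

In this section we describe how orbits vary, and how the orbits in $V$ are related to those in $V^*$.

\subsection{Families of orbits}

Let $(\alpha,x)$ be a twisted point and $H=G_{\alpha,x}$. Choose an $H$-stable complement $N$ to $\g x$ in $V_\alpha$, defined over $E$. By \eqref{eq:slice}, every principal point of $x+N$ has stabilizer $H$. The map $\pi$ sends a neighbourhood of $x$ in $x+N(E)$ isomorphically onto an open set $B\subset A(E)$. Let $b\mapsto x(b)$ be the inverse.

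The isomorphism classes of twisted points over $b\in B$ are the $(h\alpha,x(b))$ with $h\in H^1(E,H)$. We call $b\mapsto(h\alpha,x(b))$ a \emph{family}. The sign $e$ and the relation of stable conjugacy are constant along families. Each family sweeps out an open set, and these finitely many open sets partition the preimage of $B$.

\begin{lem}\label{lem:radial}
Let $E=\R$. For $p\in\C[V^*]^G$, the constant coefficient operator $p(\partial)$ preserves $\cK^s(V)$.
\end{lem}

\begin{proof}
Take $B$ semialgebraic and normalize $\omega$ by a volume form on $B$. Along a family, the orbital integrals of $f$ are smooth in $b$, since locally they are push-forwards of Schwartz densities under a Nash submersion (\cite[Theorem B.2.4]{AG09}).

The transpose $p(\partial)^t$ preserves $\C[V]^G$. Hence there is a differential operator $L$ on $B$ with $p(\partial)^t(\eta\circ\pi)=(L\eta)\circ\pi$ for polynomial $\eta$, and therefore for smooth $\eta$. Let $u$ be the characteristic function of the set swept out by a family, and let $\eta\in C_c^\infty(B)$. Then $u\cdot(\eta\circ\pi)$ is smooth, with derivatives of polynomial growth. Integration by parts gives
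\[
J(h\alpha,x(b);p(\partial)f)=L^t\,J(h\alpha,x(b);f).
\]
The operator $L^t$ does not depend on $h$, and the lemma follows.
\end{proof}

\subsection{Points in good position}

We say that $x\in V^\pr$ and $y\in V^{*,\pr}$ are \emph{in good position} if $\la\g x,y\ra=0$ and the symmetric form $q_{x,y}(\xi,\xi')=\la\xi\xi'x,y\ra$ is nondegenerate on $\g/\g_x$. This form is the Hessian of $y|_{Gx}$ at $x$.

\begin{lem}\label{lem:good}
Let $x\in V^\pr$. Then $G\cdot(\g x)^\perp$ is dense in $V^*$, and the $y$ in good position with $x$ form a nonempty Zariski open subset of $(\g x)^\perp$. For such $y$,
\[
G_y=G_x,\qquad V=\g x\oplus(\g y)^\perp,\qquad V^*=\g y\oplus(\g x)^\perp .
\]
\end{lem}

\begin{proof}
We may work over $\C$. Fix a maximal compact subgroup $K$ and a $K$-invariant Hermitian form on $V$. Since $Gx$ is closed, we may assume that $x$ has minimal norm in it. Then $y=(\cdot,x)$ annihilates $\g x$, and $q_{x,y}(\xi,\xi)=-|\xi x|^2$ for $\xi\in\operatorname{Lie}K$. So $q_{x,y}$ is real and definite on a real subspace that spans $\g/\g_x$ over $\C$. It is therefore nondegenerate.

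Since $q_{x,y}(\xi,\xi')=-\la\xi'x,\xi y\ra$, nondegeneracy gives $\g y+(\g x)^\perp=V^*$. Thus $G\times(\g x)^\perp\to V^*$ is dominant, and $(\g x)^\perp$ meets $V^{*,\pr}$. For principal $y\in(\g x)^\perp$ we have $G_x\subset G_y$ by \eqref{eq:slice}. These groups are isomorphic, hence equal. The two decompositions follow by counting dimensions.
\end{proof}

\section{The real case}\label{sec:real}

In this section $E=\R$. By Fourier inversion and the symmetry between $V$ and $V^*$, Theorem \ref{thm:real} is equivalent to the following statement.

\begin{thm}\label{thm:real2}
Let $\oo$ be a stable class in $V$, and let $\varphi\in\cK^{1-s}(V^*)$. Then $J^s(\oo,\wh\varphi)=0$.
\end{thm}

Let $X$ be the fibre of $\pi$ containing $\oo$, and let $n=\dim X$. We orient each $X_\alpha(\R)$ by $\omega$. For a locally constant function $w$ on $X_\alpha(\R)$, consider the tempered distribution
\[
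k_{\alpha,w}(y)=\int_{X_\alpha(\R)}w(x)\,e^{i\la x,y\ra}\,\omega
\]
on $V^*_\alpha(\R)$.

\subsection{The fixed point formula}\label{ss:fixed}

Let $\Omega^\bullet(X)$ be the algebraic de Rham complex of $X$, and put $D=d_X+i\la dx,y\ra\wedge$.

\begin{lem}\label{lem:delta}
There is a nonzero $\delta\in\R[V^*]^G$, depending only on $X$, such that $\{\delta\ne0\}\subset V^{*,\pr}$ and the following hold.
\begin{enumerate}
\item For every closed subvariety $Y$ of $\{\delta\neq0\}$, the complex $(\Omega^\bullet(X)\otimes\C[Y],D)$ is exact in degrees less than $n$.
\item For all $\alpha$, $w$ and $\eta\in\Omega^n(X)$, the distribution $I(\eta)=\int_{X_\alpha(\R)}w\,e^{i\la x,y\ra}\eta$ is real analytic on $\{\delta\ne0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $C^\bullet=(\Omega^\bullet(X)\otimes\C[V^*],D)$ by the degree in $y$. The associated graded complex is the Koszul complex of $\la dx,y\ra$ on the affine variety $X\times V^*$. The zero locus of this section is the conormal bundle of $X$, which has codimension $n$. So the Koszul complex, and with it $C^\bullet$, is exact in degrees less than $n$.

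Thus $C^\bullet$ is a flat resolution of the $\C[V^*]$-module $M=H^n(C^\bullet)$. Letting $\partial/\partial y_j$ act by $\partial/\partial y_j+ix_j$ makes $M$ a $\mathcal D$-module on $V^*$. It is the Fourier transform of the direct image of $\mathcal O_X$ under $X\hookrightarrow V$, so it is holonomic (\cite[\S3.2]{HTT}). Hence $M$ is a vector bundle with integrable connection on a dense open set. By equivariance we may take this set to be $G$-stable.

Principal orbits are closed, so this open set contains $\{\delta\ne0\}$ for some nonzero invariant $\delta$. We may also arrange that $\{\delta\ne0\}\subset V^{*,\pr}$. After multiplying $\delta$ by its conjugate, we may take it real.

Now $M[\delta^{-1}]$ is flat, so $\operatorname{Tor}_j(M,\C[Y])=0$ for $j>0$. This is (1). By Stokes' theorem, $I$ defines a homomorphism of $\mathcal D$-modules from $M$ to tempered distributions. Distribution solutions of an integrable connection are analytic, which gives (2).
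\end{proof}

We need the localization formula for Schwartz forms. On an affine Nash manifold, the inclusion of compactly supported forms into Schwartz forms is a quasi-isomorphism (\cite{AG10}). So a closed Schwartz form $\Theta$ has a class $[\Theta]$ in compactly supported cohomology.

\begin{lem}\label{lem:loc}
Let a compact torus $T$ act linearly on $\R^m$. Let $Z\subset\R^m$ be a $T$-stable oriented closed Nash submanifold. Let $\xi\in\operatorname{Lie}T$ have kernel $(\R^m)^T$, and put $d_\xi=d-\iota_\xi$. If $\Theta$ is a $T$-invariant Schwartz form on $Z$ with $d_\xi\Theta=0$, then
\[
\int_Z\Theta=\sum_C\big\la[\Theta|_C],\operatorname{Eul}_\xi(C)^{-1}\big\ra .
\]
Here $C$ runs over the components of $Z^T$, and $\operatorname{Eul}_\xi(C)$ is the equivariant Euler class of the oriented normal bundle, suitably normalized.
\end{lem}

\begin{proof}
For compactly supported $\Theta$ this is the Berline--Vergne formula (\cite[Theorem 7.13]{BGV}). By \cite{AG10} and averaging over $T$, the quotient of the invariant Schwartz forms by the compactly supported ones is acyclic for $d$.

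The top degree part of a $d_\xi$-closed element of this quotient is $d$-closed. It can therefore be removed by subtracting a $d_\xi$-exact element. By induction on the degree, $\Theta=\Theta'+d_\xi\Theta''$, where $\Theta'$ has compact support and $\Theta''$ is an invariant Schwartz form. Both sides of the formula vanish on $d_\xi\Theta''$.
\end{proof}

Let $T\subset G(\R)$ be a compact torus. An element $t\in T$ with $t^2=1$ is a cocycle, and
\[
V_t(\R)=V(\R)^{t=1}\oplus iV(\R)^{t=-1}.
\]
The torus $T$ acts on this space. Neither $X^T(\R)=X_t(\R)\cap V^T$ nor the set of real points of
\[
Y=\{y\in(V^*)^T:\delta(y)\ne0\}
\]
depends on $t$. The nonzero weights of $T$ occur in opposite pairs, so we may define
\[
\epsilon(t)=(-1)^{\frac12\dim V^{t=-1}}.
\]

\begin{pro}\label{pro:fixed}
For each component $C$ of $X^T(\R)$ there is a linear form $m_C$ on $C_c^\infty(Y(\R))$ with the following property. For every $t\in T$ with $t^2=1$ and every locally constant function $w$ on $X_t(\R)$,
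\[
k_{t,w}|_{Y(\R)}=\epsilon(t)\sum_Cw(C)\,m_C .
\]
\end{pro}

For $V=\g$ and $T$ an elliptic maximal torus, $X^T$ is an orbit of the Weyl group, and the sum is the one in Rossmann's formula.

\begin{proof}
Fix $\xi\in\operatorname{Lie}T$ with kernel $V^T$. The $T$-invariant part of $\Omega^\bullet(X)\otimes\C[Y]$ is exact in degrees less than $n$, by Lemma \ref{lem:delta}(1). On it we have $D\iota_\xi+\iota_\xi D=0$, because $\la x,y\ra$ is $T$-invariant for $y\in Y$. Starting from $\omega_0=\omega$, we can therefore solve
\[
D\omega_{j+1}=\iota_\xi\omega_j,\qquad \omega_j\in\big(\Omega^{n-2j}(X)\otimes\C[Y]\big)^T,
\]
one $j$ at a time. For $\chi\in C_c^\infty(Y(\R))$ put
\[
\Psi=\int_{Y(\R)}\chi(y)\,e^{i\la x,y\ra}\sum_j\omega_j\,dy .
\]
This is an invariant $d_\xi$-closed form on each $X_t(\R)$. Since $Y$ is open in the dual of $V^T$, it is a finite sum of polynomial forms multiplied by Schwartz functions of the $V^T$-component of $x$. So $\Psi|_C$ is a closed Schwartz form that does not depend on $t$. Orient $C$, and define
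\[
m_C(\chi)=\big\la[\Psi|_C],\operatorname{Eul}_\xi(C)^{-1}\big\ra,
\]
using the normal bundle of $C$ in $X(\R)$.

Now fix $t$ and a $T$-invariant inner product on $V_t(\R)$. Let $\lambda$ be the $1$-form $(\xi x,dx)$. For $r>0$ put
\[
\Theta_r=\Psi\wedge e^{r\,d_\xi\lambda}=e^{-r|\xi x|^2}\,\Psi\wedge e^{r\,d\lambda}.
\]
The Gaussian decays in the directions complementary to $V^T$. Hence $\Theta_r$ is an invariant $d_\xi$-closed Schwartz form on $X_t(\R)$, and $\Theta_r|_C=\Psi|_C$.

Multiplication by $1$ on the $+1$-eigenspace of $t$ and by $i$ on the $-1$-eigenspace is a $T$-equivariant isomorphism from $TX(\R)|_C$ to $TX_t(\R)|_C$. By \eqref{eq:slice}, the $-1$-eigenspace has dimension $\dim V^{t=-1}$. So this isomorphism multiplies $\omega$ by $\epsilon(t)$, and the two Euler classes differ by the factor $\epsilon(t)$. Lemma \ref{lem:loc}, applied to each component of $X_t(\R)$, gives
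\begin{equation}\label{eq:allr}
\int_{X_t(\R)}w\,\Theta_r=\epsilon(t)\sum_Cw(C)\,m_C(\chi)\qquad\text{for all }r>0.
\end{equation}

It remains to let $r\to0$. The function $e^{-r|\xi x|^2}$ is the Fourier transform of a Gaussian probability density $\gamma_r$ on the annihilator of $V^T$ in $V_t^*(\R)$. This density concentrates at $0$ as $r\to0$. Write $(d\lambda)^j\wedge\omega_j=\sum_l\eta_{jl}\otimes c_{jl}$ with $\eta_{jl}\in\Omega^n(X)$ and $c_{jl}\in\C[Y]$. The left side of \eqref{eq:allr} is then
\[
\sum_{j,l}\frac{r^j}{j!}\,\big\la I(\eta_{jl}),(c_{jl}\chi)\otimes\gamma_r\big\ra .
\]
Each $I(\eta_{jl})$ is tempered, and by Lemma \ref{lem:delta}(2) it is analytic near $\operatorname{supp}\chi\times\{0\}$. So each pairing has a finite limit. Only the term $j=0$ survives, and its limit is $\int_{Y(\R)}k_{t,w}\,\chi\,dy$.
\end{proof}

\begin{lem}\label{lem:sign}
If $x$ is a real principal point of $V$ or $V^*$ fixed by $T$, then $e(t,x)=\epsilon(t)\,e(1,x)$.
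\end{lem}

\begin{proof}
Choose a Cartan decomposition $\g(\R)=\mathfrak k\oplus\mathfrak p$ with $\operatorname{Lie}T\subset\mathfrak k$, and let $\pm$ denote the eigenspaces of $t$. The noncompact part of $\g_t(\R)$ is $\mathfrak p^+\oplus i\mathfrak k^-$. By \cite{Kot83}, $e(G_t)/e(G)$ is $-1$ raised to half the change in dimension of the noncompact part. Since $\dim\mathfrak p^-$ is even, this equals $(-1)^{\frac12\dim\g^-}$. The same argument applies to $G_x^0$. Finally, $\dim V^-=\dim\g^--\dim\g_x^-$ by \eqref{eq:slice}.
\end{proof}

For any cocycle $\alpha$, let $w_\alpha(x)=e(\alpha,x)^s$ if $(\alpha,x)\in\oo$, and let $w_\alpha(x)=0$ otherwise. Put $k(\alpha,y)=k_{\alpha,w_\alpha}(y)$ for $\delta(y)\ne0$. This depends only on the isomorphism class of $(\alpha,y)$.

\begin{cor}\label{cor:kernel}
On $\{\delta\ne0\}$, the function $e(\alpha,y)^{1-s}k(\alpha,y)$ is constant on stable classes.
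\end{cor}

\begin{proof}
Fix $(\alpha,y)$. After twisting the real structure we may assume that $\alpha=1$. Let $T$ be a maximal compact torus of $G_y^0(\R)$, and let $T'$ be its centralizer in $G_y^0$, a fundamental maximal torus. The map $H^1(\R,T')\to H^1(\R,G_y^0)$ is onto (\cite[Lemma 10.2]{Kot86}). So is $H^1(\R,T)\to H^1(\R,T')$, because $T'/T$ is split. Hence every stable conjugate of $(1,y)$ is isomorphic to some $(t,y)$ with $t\in T$ and $t^2=1$.

If $x\in X^T(\R)$, then $t\in G_x^0$, so $(t,x)$ and $(1,x)$ are stably conjugate. Lemma \ref{lem:sign} gives $w_t=\epsilon(t)^sw_1$ on $X^T(\R)$. By Proposition \ref{pro:fixed}, $k(t,\cdot)=\epsilon(t)^{1+s}k(1,\cdot)$ on $Y(\R)$. Applying Lemma \ref{lem:sign} to $y$ finishes the proof.
\end{proof}

\subsection{A uniqueness theorem}\label{ss:unique}

For a general representation, $k_{\alpha,w}$ need not be locally integrable, so Corollary \ref{cor:kernel} is not enough. The next result takes the place of Harish-Chandra's theorem. Embed $A^*(\R)$ in some $\R^m$ by real generators of the invariants. Say that $\varphi\in\cS(\bV^*)$ has \emph{generic support} if $\pi(\operatorname{supp}\varphi)$ lies in a compact subset of $\{\delta\ne0\}$.

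\begin{pro}\label{pro:unique}
Let $\mathcal C\subset\cS(\bV^*)$ be a subspace stable under the operators $p(\partial)$ for $p\in\C[V]^G$, and under multiplication by $\eta\circ\pi$ for $\eta\in C_c^\infty(\R^m)$. Let $\ell$ be a linear combination of orbital integrals on $X$. If $\ell(\wh\varphi)=0$ for all $\varphi\in\mathcal C$ with generic support, then $\ell(\wh\varphi)=0$ for all $\varphi\in\mathcal C$.
\end{pro}

\begin{proof}
The form $\varphi\mapsto\ell(\wh\varphi)$ is bounded by a Schwartz seminorm, of order $r$ say. Let $\rho\in C_c^\infty(\R)$ equal $1$ near $0$. For $\varphi\in\mathcal C$, the functions
\[
(1-\rho(j\delta))\,\rho(|\pi|^2/j)\,\delta^{r+1}\varphi
\]
lie in $\mathcal C$ and have generic support. As $j\to\infty$ they tend to $\delta^{r+1}\varphi$ in that seminorm. Hence
\[
\ell(P\wh\varphi)=0\quad\text{for all }\varphi\in\mathcal C,\qquad\text{where }P=\delta(-i\partial)^{r+1}.
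\]

Let $p\in\C[V]^G$. The space $\wh{\mathcal C}$ is stable under multiplication by $p$, and $p$ is constant on $X$. So $\ell(p^aPp^b\wh\varphi)=0$ for all $a,b\ge0$. Therefore $\ell\big((\operatorname{ad}p)^d(P)\,\wh\varphi\big)=0$, where $d$ is the order of $P$.

The operator $(\operatorname{ad}p)^d(P)$ is multiplication by a nonzero constant times $\delta_0(dp(x))^{r+1}$, where $\delta_0$ is the top degree part of $\delta$. This function of $x$ is invariant, hence constant on $X$. Since $\pi$ is smooth at $x\in X$, the differentials $dp(x)$ fill $(\g x)^\perp$. By Lemma \ref{lem:good}, the nonzero invariant $\delta_0$ does not vanish identically on $(\g x)^\perp$. So we can choose $p$ for which the constant is nonzero, and then $\ell(\wh\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real2}]
By Lemma \ref{lem:radial}, Proposition \ref{pro:unique} applies to $\mathcal C=\cK^{1-s}(V^*)$ and $\ell=J^s(\oo,\cdot)$. We may therefore assume that $\varphi$ has generic support.

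The closed real orbits over a compact subset of $A^*(\R)$ all meet one compact set, because $\pi$ is proper on the set of minimal vectors (\cite{RS}). So the continuous invariant functions $k(\alpha,\cdot)$ are bounded on the support of $\varphi$. By Fubini's theorem and Corollary \ref{cor:kernel},
\[
J^s(\oo,\wh\varphi)=\sum_\alpha\int k(\alpha,y)\varphi_\alpha(y)\,|dy|
=\int_{A^*(\R)}\sum_{\oo^*\mapsto b}(e^{1-s}k)(\oo^*)\,J^{1-s}(\oo^*,\varphi)\,db=0 .\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic case}\label{sec:padic}

In this section $G$ is semisimple and the principal stabilizers are connected. If $x$ is a rational principal point with stabilizer $H$, its stable class is indexed by $H^1(E,H)$.

Let $\pi_1(H)$ be the algebraic fundamental group of $H$. We use Kottwitz's map $\ab:H^1(E,H)\to\pi_1(H)_{\Gamma,\mathrm{tors}}$. It is bijective when $E$ is $p$-adic (\cite[Theorem 1.2]{Kot86}).

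\subsection{Stationary phase}

\begin{lem}\label{lem:packet}
Let $E$ be $p$-adic, and let $x\in V(E)$ and $y\in V^*(E)$ be in good position. Put $H=G_x$, $N=(\g y)^\perp$ and $N^*=(\g x)^\perp$. There are an arbitrarily small open neighbourhood $U$ of $x$ in $N(E)$, a nonempty open set $U^*\subset N^*(E)$, and functions $f_\beta\in\cS(V_\beta(E))$ for $\beta\in H^1(E,H)$, with the following properties.
\begin{enumerate}
\item The sets $U$ and $U^*$ consist of principal points, and $\pi$ is injective on each.
\item $\operatorname{supp}f_\beta\subset G_\beta(E)U$, and for $c\in U$ the number $e(\beta,x)J(\beta,c;f_\beta)$ is independent of $\beta$.
\item $\operatorname{supp}\wh f_\beta\subset G_\beta(E)U^*$, and for $c\in U^*$ the number $J(\beta,c;\wh f_\beta)$ is nonzero and independent of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:good}, $V_\beta=(\g x)_\beta\oplus N$ and $V^*_\beta=(\g y)_\beta\oplus N^*$, with $x\in N$ and $y\in N^*$. The first summands are dual to each other, and so are the second. Fix lattices $L_\beta\subset(\g x)_\beta(E)$ and $L\subset N(E)$, and scale them by a common small factor. Put $U=x+L$. By the inverse function theorem, the fibres of $\pi$ cut the box $L_\beta\times U$ into graphs over $L_\beta$. There is one graph through each $c\in U$, and it lies in $G_\beta(E)c$.

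Let $f_\beta$ be the characteristic function of the box multiplied by $\psi(\lambda\la\cdot,y\ra)$, where $\lambda\in E^\times$. On the graph through $c$, the function $\la\cdot,y\ra$ has the single critical point $c$. Its Hessian there is the twist $q_\beta$ of $q=q_{c,y}$. For $|\lambda|$ large, uniformly in $c$, the $p$-adic stationary phase formula (\cite{Hei}) gives
\[
J(\beta,c;f_\beta)=\gamma_\psi(\lambda q_\beta)\,\Phi(c).
\]
Here $\gamma_\psi$ is the Weil index, and $\Phi(c)$ is independent of $\beta$.

The forms $\lambda q_\beta$ and $\lambda q$ have the same discriminant. So $\gamma_\psi(\lambda q_\beta)/\gamma_\psi(\lambda q)$ is the image of $\beta$ in $H^2(E,\mu_2)=\{\pm1\}$ under the connecting map for the pull-back of $\operatorname{Spin}(\lambda q)$ to $H$. Since $H$ is connected, this double cover is determined by the weights of $H$ on $\g/\h$. It is therefore the product of the covers pulled back from $\operatorname{Spin}(\g)$ and $\operatorname{Spin}(\h)$. These are the covers attached to the half sums of positive roots of $G$ and $H$. Their connecting maps give $e(G_\beta)/e(G)$ and $e(H_\beta)/e(H)$, by the cohomological description of the sign in \cite{Kot83}. This proves (2).

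Next, $\wh f_\beta$ is supported on the box $L_\beta^\perp\times U^*$, where $U^*=-\lambda y+L^\perp$. There it is given by
\[
\wh f_\beta(z,c)=\operatorname{vol}(L_\beta)\operatorname{vol}(L)\,\psi(\la x,c+\lambda y\ra).
\]
Rescale by $-\lambda^{-1}$ and apply the inverse function theorem at $y$. For $|\lambda|$ large, the fibres of $\pi$ cut this box into graphs over $L_\beta^\perp$, each in a single orbit, along which $c$ varies by $O(|\lambda|^{-1})$. So $\wh f_\beta$ is constant on each graph. Moreover $|\omega|$ is a constant multiple of $|dz|$ on it, with a constant independent of $\beta$. Since $\operatorname{vol}(L_\beta)\operatorname{vol}(L_\beta^\perp)$ is independent of $\beta$, we obtain (3). Property (1) holds for $L$ small and $|\lambda|$ large.
\end{proof}

We call $\sum_\beta e(\beta,x)^{1-s}f_\beta\in\cS(\bV)$ the \emph{packet} at $(x,y)$. Its orbital integrals, multiplied by $e^s$, are constant on stable classes. The orbital integrals of its Fourier transform, multiplied by $e^{1-s}$, are also constant on stable classes.

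\subsection{Monodromy}

Suppose that $(G,V)$ is defined over a number field $F_0$. The groups $\pi_1(G_x)$ form a $G$-equivariant \'etale local system $\Lambda$ on $V^\pr$. It has a finite arithmetic monodromy group $W$. Let $Q=\Lambda_W$ be the group of coinvariants.

Since $G$ is connected, it acts on the $W$-covering that trivializes $\Lambda$. So a twisted point $(\alpha,x)$ over an extension $F$ of $F_0$ determines a homomorphism $\Gamma_F\to W$, up to conjugacy, and a canonical surjection
\[
\pi_1(G_{\alpha,x})_{\Gamma_F}\longrightarrow Q .
\]
We say that the point has \emph{full monodromy} if $\Gamma_F\to W$ is onto. The surjection is then an isomorphism.

If $F$ is $p$-adic, let $Q(\alpha,x)\subset Q$ be the image of the torsion subgroup. It depends only on the stable class, and it is locally constant in $x$. It is the same at all rational principal points of a linear subspace fixed by $G_x$, because $\Lambda$ is geometrically constant there. We define $W^*$ and $Q^*$ in the same way for $V^*$.

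\begin{lem}\label{lem:Q}
The group $Q$ is finite. Hence the stabilizer of a point with full monodromy has anisotropic centre.
\end{lem}

\begin{proof}
Suppose not. Then $\Lambda\otimes\Q$ has a nonzero invariant section. After clearing denominators, this is an equivariant algebraic family of nontrivial cocharacters $z_x$ of the centres of the groups $G_x$. Let $\mathcal L_x$ be the determinant of the sum of the positive weight spaces of $z_x$ on $\g$. Then $\mathcal L$ is a $G$-equivariant line bundle on $V^\pr$. Since $G$ is semisimple, $z_x$ acts nontrivially on $\mathcal L_x$.

But $\mathcal L$ extends to an equivariant line bundle on $V$. Every such bundle is equivariantly trivial, because $G$ has no nontrivial characters. This is a contradiction.
\end{proof}

\subsection{Poisson summation}

Let $(G,V)$ be defined over a number field $F$. For each place $w$ choose $f_w\in\cS(\bV_{F_w})$. For almost all $w$, take $f_w$ to be the characteristic function of $V(\mathcal O_w)$ on the trivial form, and zero on the other forms.

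For $\alpha\in H^1(F,G)$ we obtain $f_\alpha\in\cS(V_\alpha(\A))$. It is well defined up to $G_\alpha(\A)$, and it vanishes for all but finitely many $\alpha$. Using Tamagawa measures, put
\[
\mathcal I(f)=\sum_\alpha\int_{G_\alpha(F)\backslash G_\alpha(\A)}\sum_{x\in V_\alpha(F)}f_\alpha(g^{-1}x)\,dg .
\]
Call $x\in V_\alpha^\pr(F)$ \emph{elliptic} if its stabilizer has anisotropic centre.

\begin{lem}\label{lem:conv}
If only elliptic points contribute to the inner sums, then $\mathcal I(f)$ converges absolutely.
\end{lem}

\begin{proof}
Fix $\alpha$ and drop it from the notation. Let $S$ be a maximal split torus of $G$, and let $\mathfrak a=X_*(S)\otimes\R$. For a representation $R=\bigoplus R_\mu$ of $S$, put
\[
\nu_R(\lambda)=[F:\Q]\sum_\mu\dim R_\mu\cdot\max(\la\mu,\lambda\ra,0).
\]
By reduction theory, the integral is bounded by a multiple of
\[
\int_{\mathfrak a^+}e^{-\nu_\g(\lambda)}\sum_{x\in\mathcal L\text{ elliptic}}(1+|e^{-\lambda}x|)^{-m}\,d\lambda .
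\]
Here $\mathcal L\subset V(F)$ is a lattice in $V(F\otimes\R)$, and $m$ is as large as we wish. The sum over all of $\mathcal L$ is $O(e^{\nu_V(\lambda)})$. By compactness of the unit sphere, it suffices to prove convergence on a conical neighbourhood of each $\lambda_0\ne0$.

Suppose first that every elliptic $x$ has a nonzero component in some $V_\mu$ with $\la\mu,\lambda_0\ra<0$. On a conical neighbourhood of $\lambda_0$ we then have $|e^{-\lambda}x|\gg e^{\varepsilon|\lambda|}$ for some $\varepsilon>0$. So the sum decays faster than any exponential.

Otherwise, take an elliptic $x$ with no such component. Let $S_0\subset S$ be the smallest subtorus with $\lambda_0\in X_*(S_0)\otimes\R$. The component $x_0$ of $x$ in $V^{S_0}$ is the limit of $x$ under a cocharacter of $S_0$, so it lies in the closed orbit $Gx$. Thus $H=G_{x_0}$ is an inner form of $G_x$ that contains $S_0$.

The centre of $H$ is anisotropic, so $S_0$ is not central in $H$. By the minimality of $S_0$, this gives $\nu_\h(\lambda_0)>0$. By \eqref{eq:slice},
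\[
\nu_V(\lambda_0)=\nu_\g(\lambda_0)-\nu_\h(\lambda_0)<\nu_\g(\lambda_0),
\]
and the integral converges near the ray through $\lambda_0$.
\end{proof}

Let $x$ be elliptic with stabilizer $H$. For a character $\kappa$ of the finite group $\pi_1(H)_{\Gamma_F}$, put
\[
J_w^{s,\kappa}(x,f_w)=\sum_{\beta\in H^1(F_w,H)}\kappa(\ab\,\beta)\,e(\beta,x)^s\,J(\beta,x;f_w).
\]
By Lang's theorem, only $\beta=1$ contributes at almost all $w$.

\begin{lem}\label{lem:prestab}
For either value of $s$, the contribution of the fibre of $x$ to $\mathcal I(f)$ is a positive multiple of
\[
\sum_\kappa\prod_wJ_w^{s,\kappa}(x,f_w).
\]
The product is taken with the convergence factors of the Tamagawa measures.
\end{lem}

\begin{proof}
The twisted points over $F$ in this fibre are indexed by $\beta\in H^1(F,H)$. Unfolding gives $\sum_\beta\tau(H_\beta)\prod_wJ(\beta_w,x;f_w)$, up to a constant independent of $\beta$. We may insert the factors $e(\beta_w,x)^s$, since their product is $1$ (\cite{Kot83}).

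The Tamagawa number $\tau(H_\beta)$ is independent of $\beta$ (\cite{Kot88,Che}). The nonempty fibres of $H^1(F,H)\to\bigoplus_wH^1(F_w,H)$ all have the same cardinality (\cite[\S4]{Kot84}). The image of this map consists of the $(\beta_w)$ with $\sum_w\ab\,\beta_w=0$ in $\pi_1(H)_{\Gamma_F}$ (\cite[\S2]{Kot86}). Fourier inversion on that finite group gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:padic}}\label{ss:end}

Let $f_E\in\cK^s(V)$, and let $(\alpha_0,y_0)$ be a twisted point of $V^*$ with stable class $\oo^*$. By Fourier inversion and symmetry, it suffices to prove that $J^{1-s}(\oo^*,\wh f_E)=0$.

\subsubsection*{The number field}

Forms of $(G,V)$ are classified by the Galois cohomology of a linear algebraic group over $\Q$. Every class over $E$ comes from the henselian subfield $E\cap\overline\Q$. So $(G,V)$ descends to a number field $F_0$ with a place $v_0$ whose completion is $E$. This defines $W,Q,W^*,Q^*$.

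Choose twisted points $(\alpha_i,x_i)$ over $E$, for $1\le i\le r$, such that every subgroup $Q(\alpha,x)$ occurring over $E$ is one of the $Q(\alpha_i,x_i)$. By Lemma \ref{lem:good}, choose $y_1,\dots,y_r$ and $x_0$ such that $x_i$ and $y_i$ are in good position and rational for $\alpha_i$, for $0\le i\le r$.

Choose an extension $F/F_0$ of degree $r+2$ in which $v_0$ splits into places $v,u_0,\dots,u_r$. Require also that it be totally ramified at some prime that is unramified in the fields of constants of the two coverings. Then $W$ and $W^*$ do not change over $F$.

Since $G$ is semisimple, there is a class in $H^1(F,G)$ that localizes to $\alpha_0$ at $v$ and to $\alpha_i$ at $u_i$ (\cite[\S1]{BH}). Twist $(G,V)$ by this class. This changes neither the sets of twisted points nor their monodromy.

\subsubsection*{The test function}

We make the following choices in order.
\begin{enumerate}
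\item At $v$, take $f_E$. At $u_i$, take the packet at $(x_i,y_i)$.

\item By Hilbert irreducibility, choose $x^\natural\in V^\pr(F)$ with full monodromy. By Chebotarev's theorem, choose a nonempty finite set $S_1$ of new finite places whose Frobenius elements meet every conjugacy class of $W$. At $w\in S_1$, take the single function $f_\beta$ with $\beta=1$ from Lemma \ref{lem:packet}, with $x=x^\natural$ and $U$ small.

\item By Hilbert irreducibility with weak approximation (\cite[Ch.~3]{Ser}), choose $y\in V^{*,\pr}(F)$ with full monodromy. Require that $y$ be close to $y_0$ at $v$. At the $u_i$ and at the places of $S_1$, require that it lie in the open set $G(F_w)U^*$. Choose a set $S_2$ of new finite places for $y$, as in (2).

\item Let $w$ be any remaining place. Take $f_w$ to be the standard function if $w\notin S_2$ and $w$ lies outside a large finite set. Otherwise take $\wh f_w$ on the trivial form, nonnegative, nonzero at $y$, and supported very close to $y$.
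\end{enumerate}

A subgroup of a finite group that meets every conjugacy class is the whole group. So, by the choices at $S_1$ and $S_2$, every point contributing to $\mathcal I(f)$ or to $\mathcal I(\wh f\,)$ is principal and has full monodromy. By Lemmas \ref{lem:Q} and \ref{lem:conv}, both expressions converge absolutely. By Poisson summation on each $V_\alpha$, they agree up to a positive constant.

\subsubsection*{Vanishing of $\mathcal I(f)$}

Let $x$ be a contributing point. In Lemma \ref{lem:prestab}, $\kappa$ runs over the characters of $Q$. Let $Q_v\subset Q$ be the subgroup attached to $x$ at $v$.

If $\kappa$ is trivial on $Q_v$, the factor at $v$ is $J^s$ of $f_E$, which vanishes. Otherwise $\kappa$ is nontrivial on $Q_v=Q(\alpha_i,x_i)$ for some $i\ge1$. The factor at $u_i$ vanishes unless the fibre of $x$ meets the set $U$ chosen there. If it does, the subgroup attached to $x$ at $u_i$ is $Q(\alpha_i,x_i)$. The factor at $u_i$ is then a constant times the sum of a nontrivial character over a finite group, and it vanishes again.

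Hence $\mathcal I(f)=0$, and so $\mathcal I(\wh f\,)=0$.

\subsubsection*{Isolating the fibre of $y$}

At one place $w\in S_2$, multiply $\wh f_w$ by the characteristic function of $\pi^{-1}(B)$, where $B$ is a compact open neighbourhood of $\pi(y)$. The argument above still applies. Let $B$ shrink to $\pi(y)$. By absolute convergence, the contribution of the fibre of $y$ to $\mathcal I(\wh f\,)$ is zero. By Lemma \ref{lem:prestab},
\[
\sum_{\kappa}\prod_wJ_w^{1-s,\kappa}(y,\wh f_w)=0,
\]
where $\kappa$ runs over the characters of $Q^*$.

At each place other than $v,u_0,\dots,u_r$, only the orbit of $y$ contributes. The factor there is nonzero and independent of $\kappa$. At $u_i$, the factor is zero if $\kappa$ is nontrivial on the subgroup attached to $y$ at $u_i$. Otherwise it is a nonzero number independent of $\kappa$.

The subgroups attached to $y$ at $u_0$ and at $v$ both equal $Q^*(\alpha_0,y_0)$. So every surviving $\kappa$ is trivial at $v$, and all the surviving terms are equal. The trivial character survives. Therefore $J_v^{1-s,1}(y,\wh f_E)=0$.

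Orbital integrals are locally constant along families, and $y$ is close to $y_0$ at $v$. We conclude that $J^{1-s}(\oo^*,\wh f_E)=0$. \qed

\begin{thebibliography}{Wal00}

\bibitem[AG09]{AG09} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. 149 (2009).

\bibitem[AG10]{AG10} A. Aizenbud and D. Gourevitch, \emph{The de-Rham theorem and Shapiro lemma for Schwartz functions on Nash manifolds}, Israel J. Math. 177 (2010).

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{Fourier transforms of orbits of the coadjoint representation}, in Representation theory of reductive groups, Progr. Math. 40, 1983.

\bibitem[BH]{BH} A. Borel and G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).

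\bibitem[CL]{CL} C. Chen and Z. Luo, \emph{Fourier transform and endoscopic transfer on real Lie algebras}, arXiv:2508.04060.

\bibitem[Che]{Che} V. Chernousov, \emph{The Hasse principle for groups of type $E_8$}, Soviet Math. Dokl. 39 (1989).

\bibitem[Hei]{Hei} D. Heifetz, \emph{$p$-adic oscillatory integrals and wave front sets}, Pacific J. Math. 116 (1985).

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, 2008.

\bibitem[KP]{KP} D. Kazhdan and A. Polishchuk, \emph{Generalization of a theorem of Waldspurger to nice representations}, in The orbit method in geometry and physics, Progr. Math. 213, 2003; arXiv:math/0106245.

\bibitem[Kot83]{Kot83} R. Kottwitz, \emph{Sign changes in harmonic analysis on reductive groups}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem[Kot84]{Kot84} R. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984).

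\bibitem[Kot86]{Kot86} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem[Kot88]{Kot88} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).

\bibitem[LS]{LS} T. Levasseur and J. T. Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. 8 (1995).

\bibitem[Lun72]{Lun72} D. Luna, \emph{Sur les orbites ferm\'ees des groupes alg\'ebriques r\'eductifs}, Invent. Math. 16 (1972).

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Pop]{Pop} V. L. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR Izv. 4 (1970).

\bibitem[RS]{RS} R. Richardson and P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem[Ros]{Ros} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. 48 (1978).

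\bibitem[Ser]{Ser} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Wal97]{Wal97} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997).

\bibitem[Wal00]{Wal00} J.-L. Waldspurger, \emph{Transformation de Fourier et endoscopie}, J. Lie Theory 10 (2000).

\bibitem[Zha]{Zha} C. Zhang, \emph{On the smooth transfer for Guo--Jacquet relative trace formulae}, Compositio Math. 151 (2015); arXiv:1302.1639.

\end{thebibliography}

\end{document}
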